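\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tdr}{\theta_{\mathrm{dR}}}
\newcommand{\Jb}{\overline{J}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title[A short proof of Berry's bounds]{A short proof of Berry's bounds for Bloch-Kato Selmer groups of hyperelliptic curves}
\author{Claude}
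\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be the Jacobian of a hyperelliptic curve over $\Q$ with good ordinary reduction at $2$. We give a short proof of Berry's bounds for the dimension of $H^1_f(\Q,\wedge^2V_2J)$, using neither de Rham Selmer groups nor generalised Jacobians. The original proof relies on the assertion that Selmer classes are unramified modulo $2$ at odd semistable primes. Whenever this holds, we recover the bounds exactly. We prove it for component groups of odd order and show by example that it can fail otherwise; in the remaining cases we obtain the bounds only up to an explicit correction term.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

To a $p$-adic representation $V$ of $\mathrm{Gal}(\overline{\Q}/\Q)$, Bloch and Kato \cite{BK90} attach the Selmer group $H^1_f(\Q,V)$ of classes that are crystalline at $p$ and unramified at the other primes. Their conjectures predict its dimension when $V$ comes from geometry, but unconditional upper bounds are scarce. We consider $V=\wedge^2V_2J$, where $J$ is the Jacobian of a hyperelliptic curve $X$ of genus $g\geq2$.

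This case matters for the Chabauty-Kim method \cite{Kim09}. If $X$ has a rational base point, then by \cite[Lemma 25]{Dog23} the depth $2$ set $X(\Q_2)_2\supseteq X(\Q)$ is finite as soon as
\begin{equation}\label{Kim}
\dim_{\Q_2}H^1_f(\Q,\wedge^2V_2J)<\tfrac12(3g-2)(g+1)-\rk J(\Q).
\end{equation}
Dogra \cite{Dog23,Dog24} bounded the left-hand side by $2$-descent when $X$ has a rational Weierstrass point (RWP). Berry \cite{Ber25} sharpened these bounds for curves with good ordinary reduction at $2$ and extended them to curves with no RWP; he has since treated depth $3$ \cite{Ber26}. The purpose of this paper is to simplify the proof of \cite[Theorem A]{Ber25}, which is the only proof known to us.

\subsection{The $2$-descent bounds}
Throughout, $X$ has good ordinary reduction at $2$. As in \cite{Ber25}, fix an integral Weierstrass model
\[
y^2+Q(x)y=P(x),\qquad \deg Q\leq g+1,\quad \deg P\leq 2g+2,
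\]
that is smooth over $\Z_2$, such that $f=Q^2+4P$ has odd degree if $X$ has a RWP. Let $R$ be the set of roots of $f$. Let $B\subseteq\mathbb{P}^1(\overline{\F}_2)$ be the set of zeros of $Q$ modulo $2$, where $Q$ is viewed as a binary form of degree $g+1$. Since $f\equiv Q^2 \pmod 2$, reduction defines a map $r\colon R\to B$.

Fix a finite set of primes $S$ containing $2$. For a finite Galois module $D$, let $H^1_S(D)\subseteq H^1(\Q,D)$ consist of the classes that vanish on the inertia group $I_\ell$ for every prime $\ell\notin S$. Define $\partial\colon\wedge^2\F_2[R]\to\F_2[R]$ by $\alpha\wedge\alpha'\mapsto\alpha+\alpha'$ for $\alpha,\alpha'\in R$, and put
\[
\mathcal{A}(f,S)=\Ker\big(H^1_S(\wedge^2\F_2[R])\xrightarrow{\ \partial\ }H^1_S(\F_2[R])\big).
\]
Restriction to $I_2$, followed by $\wedge^2r$, gives Berry's map
\[
\tdr\colon\mathcal{A}(f,S)\longrightarrow H^1(I_2,\wedge^2\F_2[B]).
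\]
Its computable description by norms is recalled in Remark \ref{Dictionary}.

The primes outside $S$ enter through a single integer. Following \cite{Dog24}, write $H^1_{f,\{2\}}(\Q,\wedge^2T_2J)$ for the group of classes satisfying the Bloch-Kato condition at every odd prime $\ell$, that is, whose restriction to each such $I_\ell$ is torsion. Set
\[
\tau=\dim_{\F_2}\mathrm{Im}\Big(H^1_{f,\{2\}}(\Q,\wedge^2T_2J)\longrightarrow\prod_{\ell\notin S}H^1(I_\ell,\wedge^2J[2])\Big).
\]
Thus $\tau=0$ means that these classes are unramified outside $S$ modulo $2$.

\begin{introtheorem}[Theorems \ref{Odd} and \ref{Even}]\label{ThmA}
For $X$ and $S$ as above,
\[
\dim_{\Q_2}H^1_f(\Q,\wedge^2V_2J)\leq
\begin{cases}
\dim_{\F_2}\Ker(\tdr)-2+\tau,&\text{if $X$ has a RWP};\\
\dim_{\F_2}\Ker(\tdr)-g-1+\tau,&\text{if $X$ has no RWP}.
\end{cases}
\]
\end{introtheorem}

Berry states these inequalities without $\tau$, assuming that $X$ is semistable outside $S$. He takes as an input that Selmer classes are unramified modulo $2$ at odd semistable primes \cite[Lemma 3.4]{Ber25}. In the form given for odd degree in \cite[Proposition 2(1)]{Dog24}, this input says precisely that $\tau=0$, and with $\tau=0$ Theorem \ref{ThmA} is Berry's theorem. We cannot simply quote it, because semistability alone does not imply it: Example \ref{Counter} contradicts both statements. We prove the following instead.

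\begin{introtheorem}[Section \ref{SectionSemistable}]\label{ThmB}
Suppose that $X$ is semistable at every $\ell\notin S$. Let $t_\ell$ be the toric rank and $\Phi_\ell$ the geometric component group of the N\'eron model of $J$ at $\ell$, and put $d_\ell=\dim_{\F_2}\Phi_\ell[2]$. Then
\[
\tau\leq\sum_{\ell\notin S}d_\ell(2g-2t_\ell+d_\ell-1).
\]
In particular, $\tau=0$ if $\#\Phi_\ell$ is odd for every $\ell\notin S$.
\end{introtheorem}

Berry's inequalities therefore hold for every $X$ once $S$ also contains the primes with $\#\Phi_\ell$ even. If such primes are left out of $S$, we prove them only with the term $\tau$, and to this extent we fall short of the printed statement. We do not claim that the uncorrected inequalities are then false, but the argument of \cite{Ber25} does not establish them either. An analogous correction occurs in $2$-descent on elliptic curves \cite{BrK77}.

Two changes make the proof short. First, at $2$ we ask only that a class vanish on inertia after projection to the Tate module of the special fibre; this is a local condition in the style of Greenberg \cite{Gre89}. It cuts out a saturated submodule and visibly survives reduction modulo $2$. This replaces the determination of $H^1_g$, its comparison with $H^1_f$ through crystalline cohomology and Tate's isogeny theorem, and the analysis of local torsion \cite[Lemma 3.8, Remark 3.9, Lemma 4.2]{Ber25}. Second, the same submodule serves in both cases. The further saving for curves with no RWP comes from comparing two finite Galois modules, so the generalised Jacobian and its Selmer groups are not needed. For this comparison we use the Greenberg-Wiles formula where Berry uses the global Euler characteristic formula.

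The description of the descent by permutation modules is due to Dogra. From Berry we take the map $\tdr$, the proof of Lemma \ref{Inject}, the use of the Weil pairing to produce two extra classes, and the idea that an Euler characteristic accounts for the term $g$.

Section \ref{SectionPrelim} concerns finite Galois modules, and Section \ref{SectionDescent} contains the descent. They are combined in Section \ref{SectionBounds} to prove Theorem \ref{ThmA}. Section \ref{SectionSemistable} treats the semistable primes.

\subsection{Notation and conventions}
Fix embeddings $\overline{\Q}\subseteq\overline{\Q}_v$ for all places $v$. Cohomology is continuous, and $h^i$, $h^1_S$ denote the $\F_2$-dimensions of $H^i$, $H^1_S$. We write $\Jb$ for the special fibre of $J$ at $2$; the groups $\Jb[2]$ and $T_2\Jb$ are formed from $\overline{\F}_2$-points. For a finite set $Z$, we identify elements of $\F_2[Z]$ with subsets of $Z$, and $\F_2[Z]_0$ is the subspace of subsets of even size. The unordered pairs of distinct elements of $Z$ form a basis of $\wedge^2\F_2[Z]$. We abbreviate
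\[
E=\F_2[R]_0,\qquad M=\wedge^2E,\qquad \Lambda=\wedge^2T_2J,\qquad N=\Lambda/2\Lambda=\wedge^2J[2].
\]

\section{Preliminaries on finite Galois modules}\label{SectionPrelim}

Let $w_\alpha$ be the Weierstrass point above $\alpha\in R$, and let $\eta$ be the class of a fibre of $X\to\mathbb{P}^1$. Recall (see \cite{Sch95} and \cite[\S6]{PS97}) that
\begin{equation}\label{Pi}
\pi\colon E\longrightarrow J[2],\qquad A\longmapsto\sum_{\alpha\in A}[w_\alpha]-\frac{\#A}{2}\,\eta,
\end{equation}
is a Galois equivariant surjection. It is an isomorphism if $\deg f$ is odd, and has kernel $\{\emptyset,R\}$ if $\deg f$ is even. It induces a surjection $M\to N$ and a map $\pi_*\colon H^1_S(M)\to H^1_S(N)$.

\begin{lemma}\label{Inject}
The inclusion $M\subseteq\wedge^2\F_2[R]$ induces an injection $H^1_S(M)\hookrightarrow\mathcal{A}(f,S)$.
\end{lemma}
\begin{proof}
The map $\partial$ is contraction with the degree map $\F_2[R]\to\F_2$, so it kills $M$ and has image $E$. Counting dimensions, the sequence
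\[
0\longrightarrow M\longrightarrow\wedge^2\F_2[R]\xrightarrow{\ \partial\ }E\longrightarrow0
\]
is exact. A Galois stable set $A\in E$ is the image of the Galois invariant sum of all pairs in $A$, because each element of $A$ lies in an odd number of them. Hence $H^1(\Q,M)$ injects into $H^1(\Q,\wedge^2\F_2[R])$. The image is killed by $\partial$, and unramified classes remain unramified.
\end{proof}

\begin{remark}\label{Dictionary}
Our definitions agree with the field-theoretic ones of \cite{Ber25}. Let $K$ be a field of characteristic $0$ and $Z$ a finite $G_K$-set with \'etale algebra $K_Z$. Then $\F_2[Z]$ is the $2$-torsion of the torus $\mathrm{Res}_{K_Z/K}\mathbb{G}_m$, so Kummer theory gives $H^1(K,\F_2[Z])=K_Z^\times\otimes\F_2$. This is functorial in $K$ and for homomorphisms of tori. Thus push-forward along a map of $G_K$-sets becomes the norm, pull-back becomes the inclusion, and the classes vanishing on inertia are those defining unramified extensions. Now $\partial$ pulls back from unordered to ordered pairs and pushes forward to $R$, while $\wedge^2r$ discards the pairs with equal reductions and pushes the others forward to pairs in $B$. These are the norm maps used in \cite[Definition 4.1]{Ber25}.
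\end{remark}

\subsection{Good ordinary reduction at $2$}
Restriction to $I_2$ and the reduction map $\mathrm{red}\colon J[2]\to\Jb[2]$ define
\[
\rho\colon H^1_S(N)\longrightarrow H^1(I_2,\wedge^2\Jb[2]).
\]

\begin{lemma}\label{Ordinary}
The injection of Lemma \ref{Inject} carries $\Ker(\rho\circ\pi_*)$ into $\Ker(\tdr)$.
\end{lemma}
\begin{proof}
We first describe $\Jb[2]$, as in \cite[Lemma 2.1]{DM23}. The special fibre of $X$ is smooth of positive genus, so it is not purely inseparable over $\mathbb{P}^1$. Hence $Q\not\equiv0\pmod2$ and $\#B\leq g+1$. Above each $\beta\in B$ it has a single point, and twice that point is a fibre. The formula \eqref{Pi} therefore also defines a homomorphism $\overline{\pi}\colon\F_2[B]_0\to\Jb[2]$. As $w_\alpha$ reduces to the point above $r(\alpha)$, we have
\[
\mathrm{red}\circ\pi=\overline{\pi}\circ r|_E.
\]
The map $\mathrm{red}$ is surjective, since the $2$-torsion of an abelian scheme is finite and flat. So $\overline{\pi}$ is surjective. By ordinarity $\dim\Jb[2]=g\geq\dim\F_2[B]_0$, so $\overline{\pi}$ is an isomorphism. Thus $r|_E$ factors through $\mathrm{red}\circ\pi$, and the restriction of $\tdr$ to $H^1_S(M)$ factors through $\rho\circ\pi_*$.
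\end{proof}

\subsection{The even degree case}
The next two lemmas are needed only when $X$ has no RWP. Let $D$ be a finite $\F_2[G_\Q]$-module and $D^*=\Hom(D,\mu_2)$. Let $Y(D^*)\subseteq H^1_S(D^*)$ be the subspace of classes that are locally trivial at all places of $S\cup\{\infty\}$. The Greenberg-Wiles formula (\cite[\S2.3]{DDT95}, \cite[Theorem 8.7.9]{NSW08}) states in this case that
\begin{equation}\label{GW}
\begin{split}
h^1_S(D)-\dim Y(D^*)={}&h^0(\Q,D)-h^0(\Q,D^*)\\
&+\sum_{v\in S\cup\{\infty\}}\big(h^1(\Q_v,D)-h^0(\Q_v,D)\big).
\end{split}
\end{equation}
Here $D$ may be ramified outside $S$: at any odd prime $\ell$, the unramified classes of $D$ form a space of dimension $h^0(\Q_\ell,D)$, whose annihilator is the space of unramified classes of $D^*$.

\begin{lemma}\label{Monotone}
Put $e(D)=h^1_S(D)-h^0(\Q,D)-h^0(\R,D)$. Then $e(M)\geq e(N)$.
\end{lemma}
\begin{proof}
By local duality and the local Euler characteristic formula, the summand in \eqref{GW} is $h^0(\Q_\ell,D^*)$ at an odd prime $\ell$, and $h^0(\Q_2,D^*)+\dim D$ at $2$. At $\infty$ it is $h^0(\R,D)-\dim D$, because $H^1(\R,D)=D^c/(c-1)D$ for $c$ complex conjugation. Therefore
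\[
e(D)=\dim Y(D^*)-h^0(\Q,D^*)+\sum_{\ell\in S}h^0(\Q_\ell,D^*).
\]
Consider the tuples $(z,(x_\ell)_{\ell\in S})$ in which $z$ is a cocycle with class in $Y(D^*)$, and $x_\ell\in D^*$ satisfies $z(\sigma)=\sigma x_\ell-x_\ell$ for all $\sigma\in G_{\Q_\ell}$. The coboundaries have dimension $\dim D^*-h^0(\Q,D^*)$, and $z$ determines $x_\ell$ up to $H^0(\Q_\ell,D^*)$. So the tuples form a space of dimension $e(D)+\dim D^*$. Taking $z$ to be a coboundary shows that $x_2$ assumes every value in $D^*$. Hence $e(D)$ is the dimension of the space of tuples with $x_2=0$. The inclusion $N^*\subseteq M^*$ embeds this space for $N$ into the one for $M$.
\end{proof}

\begin{lemma}\label{Gain}
If $\deg f$ is even, then $h^1_S(M)-h^1_S(N)\geq g-h^0(\Q,N)$.
\end{lemma}
\begin{proof}
By Lemma \ref{Monotone}, it suffices to show that $h^0(\R,M)-h^0(\R,N)\geq g$. Suppose $c$ is an involution of $\F_2^n$ with $\rk(c-1)=a$. By the Jordan normal form, $c$ permutes some basis by $a$ disjoint transpositions. On pairs of basis vectors it then has $a(n-2a)+a(a-1)=a(n-1-a)$ orbits of length two, and this is the rank of $c-1$ on $\wedge^2\F_2^n$.

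Now let $c$ be complex conjugation, and let $a$ and $b$ be the ranks of $c-1$ on $E$ and $J[2]$. These spaces have dimensions $2g+1$ and $2g$, so $b\leq g$, $\dim M-\dim N=2g$, and
\[
h^0(\R,M)-h^0(\R,N)=2g-a(2g-a)+b(2g-1-b).
\]
If $a=b$, this equals $2g-b\geq g$. Otherwise $b=a-1$ and $R\in(c-1)E$, so $c$ fixes no root of $f$. Then $E^c$ has the $g+1$ conjugate pairs as a basis. Hence $a=g$ and $b=g-1$, and the difference equals $g$.
\end{proof}

\section{Descent on a saturated submodule}\label{SectionDescent}

We use two basic facts about crystalline classes from \cite[Corollary 3.8.4, Example 3.9]{BK90}.
\begin{itemize}
\item[(F1)] If $W$ is an unramified $\Q_2$-representation of $G_{\Q_2}$, then $H^1_f(\Q_2,W)$ is the space of unramified classes. (It contains that space, and both have the dimension of $H^0(\Q_2,W)$.)
\item[(F2)] $H^1_f(\Q_2,\Q_2(1))$ is spanned by the Kummer classes of units. In particular, it does not contain the Kummer class of $2$.
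\end{itemize}

\begin{proposition}\label{Descent}
We have $h^0(\Q,N)\geq1$. Moreover, there is a subspace $U\subseteq\Ker(\rho)$, consisting of classes that lift to $H^1(\Q,\Lambda)$, such that
\[
\dim_{\F_2}U\geq\dim_{\Q_2}H^1_f(\Q,\wedge^2V_2J)+1+h^0(\Q,N)-\tau.
\]
\end{proposition}
\begin{proof}
Choose a symplectic basis $a_i,b_i$ of $T_2J$ for the Weil pairing, and put $\omega=\sum_i a_i\wedge b_i$. Then $\Z_2\omega\subseteq\Lambda$ is a copy of $\Z_2(1)$. The reduction of $\omega$ is a nonzero invariant of $N$, which proves the first claim.

Let $\Sigma$ consist of $2$ and the primes of bad reduction, and let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. The $\Z_2$-module $H=H^1(G_\Sigma,\Lambda)$ is finitely generated, and $H\otimes\Q_2=H^1(G_\Sigma,\wedge^2V_2J)$ \cite[\S2]{Tat76}. Define
\[
L=\Ker\Big(H\longrightarrow H^1(I_2,\wedge^2V_2\Jb)\oplus\bigoplus_{\ell\in\Sigma\setminus\{2\}}H^1(I_\ell,\wedge^2V_2J)\Big).
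\]
The target is torsion-free, so $L[2]=H[2]$ and $L\cap2H=2L$. We obtain injections
\[
L/2L\hookrightarrow H/2H\hookrightarrow H^1(\Q,N).
\]

We now estimate $\dim L/2L=\rk L+\dim L[2]$. Frobenius at a prime $\ell\notin\Sigma$ acts on $\Lambda$ with eigenvalues of complex absolute value $\ell$, so $H^0(\Q,\Lambda)=0$. The cohomology sequence for multiplication by $2$ on $\Lambda$ then gives $L[2]=H[2]\simeq H^0(\Q,N)$.

By (F1), $L\otimes\Q_2$ contains $H^1_f(\Q,\wedge^2V_2J)$. Let $\kappa\in H$ be the image of the Kummer class of $2$ under $\Z_2(1)\simeq\Z_2\omega\subseteq\Lambda$. It is unramified at all odd primes. The map $\Z_2\omega\to\wedge^2V_2\Jb$ is zero, since $I_2$ acts by a nontrivial character on the source and trivially on the target. Hence $\kappa\in L$. The Weil pairing sends $\kappa$ to $g$ times the Kummer class of $2$, so $\kappa$ is not crystalline by (F2). Altogether,
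\[
\dim L/2L\geq\dim H^1_f(\Q,\wedge^2V_2J)+1+h^0(\Q,N).
\]

Put $U=(L/2L)\cap H^1_S(N)$. Since $L\subseteq H^1_{f,\{2\}}(\Q,\Lambda)$, this has codimension at most $\tau$ in $L/2L$. Finally, $I_2$ acts trivially on $T_2\Jb$, so
\[
H^1(I_2,\wedge^2T_2\Jb)=\Hom(I_2,\wedge^2T_2\Jb)\subseteq\Hom(I_2,\wedge^2V_2\Jb)=H^1(I_2,\wedge^2V_2\Jb).
\]
Thus $L$ already maps to zero in $H^1(I_2,\wedge^2T_2\Jb)$, and reducing modulo $2$ gives $\rho(U)=0$.
\end{proof}

\section{Dimension bounds and finiteness criteria}\label{SectionBounds}

\subsection{Case 1: Odd degree}
Here $M=N$. The argument also gives the refinement in \cite[Theorem 4.4]{Ber25}, which involves Dogra's lifting obstructions $\theta_2$ and $\theta_\infty$ \cite{Dog24}. The map $\theta_v$ is restriction to $\Q_v$ followed by the boundary map of $0\to N\to\Lambda/4\Lambda\to N\to0$.

\begin{theorem}\label{Odd}
If $X$ has a RWP, then
\begin{align*}
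\dim_{\Q_2}H^1_f(\Q,\wedge^2V_2J)&\leq\dim_{\F_2}\Ker(\theta_2\oplus\theta_\infty\oplus\tdr)-2+\tau\\
&\leq\dim_{\F_2}\Ker(\tdr)-2+\tau.
\end{align*}
\end{theorem}
\begin{proof}
The space $U$ of Proposition \ref{Descent} has dimension at least $\dim H^1_f(\Q,\wedge^2V_2J)+2-\tau$, and it embeds in $\Ker(\tdr)$ by Lemma \ref{Ordinary}. Its classes lift to $\Lambda$, hence to $\Lambda/4\Lambda$, so $\theta_2$ and $\theta_\infty$ vanish on it.
\end{proof}

\subsection{Case 2: Even degree}

\begin{theorem}\label{Even}
If $X$ has no RWP, then
\[
\dim_{\Q_2}H^1_f(\Q,\wedge^2V_2J)\leq\dim_{\F_2}\Ker(\tdr)-g-1+\tau.
\]
\end{theorem}
\begin{proof}
The rank of $\rho\circ\pi_*$ is at most that of $\rho$. Applying Lemma \ref{Ordinary}, and then Lemma \ref{Gain} and Proposition \ref{Descent}, we find
\begin{align*}
\dim\Ker(\tdr)&\geq h^1_S(M)-\rk\rho\\
&=h^1_S(M)-h^1_S(N)+\dim\Ker(\rho)\\
&\geq g+\dim H^1_f(\Q,\wedge^2V_2J)+1-\tau,
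\end{align*}
the two terms $h^0(\Q,N)$ having cancelled.
\end{proof}

This proves Theorem \ref{ThmA}. Substituting into \eqref{Kim} gives the finiteness criteria.

\begin{corollary}
Suppose $X(\Q)\neq\emptyset$. Then $X(\Q_2)_2$ is finite if
\[
\dim_{\F_2}\Ker(\tdr)+\tau+\rk J(\Q)<
\begin{cases}
\frac12(3g^2+g+2),&\text{if $X$ has a RWP};\\[2pt]
\frac32g(g+1),&\text{if $X$ has no RWP}.
\end{cases}
\]
In the first case, $\tdr$ may be replaced by $\theta_2\oplus\theta_\infty\oplus\tdr$.
\end{corollary}

\section{Semistable primes and a genus 2 example}\label{SectionSemistable}

Let $\ell$ be an odd prime of semistable reduction, and write $T=T_2J$. We use the following results of Grothendieck \cite[\S\S3.5, 11]{Gro72}. The group $I_\ell$ acts on $T$ through its quotient $\Z_2(1)$. A topological generator $\sigma$ of this quotient satisfies $(\sigma-1)^2=0$ and $\rk(\sigma-1)=t_\ell$ on $T$. The torsion subgroup of $T/(\sigma-1)T$ is isomorphic to the $2$-primary part of $\Phi_\ell$.

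\begin{proof}[Proof of Theorem \ref{ThmB}]
Fix $\ell\notin S$ and put $t=t_\ell$, $d=d_\ell$. The kernel of $I_\ell\to\Z_2(1)$ has pro-order prime to $2$, so $H^1(I_\ell,\Lambda)\simeq\Lambda/(\sigma-1)\Lambda$. By the definition of $\tau$, it suffices to show that the torsion subgroup of this module is generated by $d(2g-2t+d-1)$ elements.

For $0\neq n\in\Z_2$, let $C_n=\Z_2u\oplus\Z_2v$, with $\sigma u=u$ and $\sigma v=v+nu$. The Smith normal form of the injection $\sigma-1\colon T/T^\sigma\to T^\sigma$ gives
\[
T\simeq C_{n_1}\oplus\dots\oplus C_{n_t}\oplus\Z_2^{2g-2t},
\]
where $\sigma$ is trivial on the last summand and exactly $d$ of the $n_i$ are even. Hence $\Lambda$ is the direct sum of a lattice with trivial action, $2g-2t$ copies of each $C_{n_i}$, and the modules $C_{n_i}\otimes C_{n_j}$ for $i<j$.

On $C_n$, the cokernel of $\sigma-1$ has torsion subgroup $\Z_2/(n)$. On $C_n\otimes C_m$, the image of $\sigma-1$ is spanned by
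\[
n\,u\otimes u,\qquad m\,u\otimes u,\qquad n\,u\otimes v+m\,v\otimes u,
\]
so the cokernel has torsion subgroup $(\Z_2/(n,m))^2$. In total there are $d(2g-2t)+2\binom d2$ nonzero cyclic factors, as required.
\end{proof}

\begin{remark}
If $\ell^2$ does not divide the discriminant of the Weierstrass model, then the model is regular over $\Z_\ell$, and its special fibre is geometrically integral with at most one node. So $\Phi_\ell=0$, and $\ell$ may be omitted from $S$ at no cost. In particular, $S=\{2\}$ gives $\tau=0$ for the three genus $2$ curves named in \cite[\S5]{Ber25}, whose discriminants are squarefree. We have not re-examined the other computations of that paper.
\end{remark}

Finally, we show that semistability does not force $\tau=0$.

\begin{example}\label{Counter}
Take $Q=x^2+x$ and $P=x^5+2x^4+9x^3+10x^2+22x+5$. Then
\[
f=(4x+1)q_1q_2,\qquad q_1=x^2+4,\qquad q_2=x^2+2x+5,
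\]
so $X$ has exactly one RWP and $f$ splits over $\Q(i)$. The reduction $y^2+(x^2+x)y=x^5+x^3+1$ is smooth, and it is ordinary because it has the three branch points $0,1,\infty$. Both quadratics have discriminant $-16$, and the pairwise resultants of the three factors are $65$, $73$ and $17$. Hence $f$ has no triple root modulo an odd prime, and $X$ is semistable outside $S=\{2\}$.

Let $e_j\in E\simeq J[2]$ be the set of roots of $q_j$, and lift it to $\tilde e_j\in T$. As $e_1$ and $e_2$ are rational, we may define cocycles on $G_\Q$ by
\[
z_j(\gamma)=\tfrac12(\gamma-1)\tilde e_j\in T,\qquad z(\gamma)=\tfrac12(\gamma-1)(\tilde e_1\wedge\tilde e_2)\in\Lambda.
\]
The class of $z$ is killed by $2$, so it satisfies the Bloch-Kato condition at every prime. Modulo $2$, the cocycle $z_j$ represents the Kummer class of $e_j\in J(\Q)$, and
\[
z\equiv z_1\wedge e_2+e_1\wedge z_2.
\]
Let $\alpha=-\frac14$ and let $\alpha'$ be a root of $q_2$. In $\wedge^2\F_2[R]$, the coefficient of $\alpha\wedge\alpha'$ in $z$ is then the coefficient of $\alpha$ in $z_1$. By the $(x-T)$ description of the Kummer map \cite{Sch95}, this is the quadratic character attached to
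\[
(2i-\alpha)(-2i-\alpha)=\tfrac{65}{16},
\]
which is nontrivial on $I_5$. Since $I_5$ acts trivially on $N$, the image of $z$ in $H^1(I_5,N)=\Hom(I_5,N)$ is nonzero. Thus a class in $H^1_f(\Q,\wedge^2T_2J)$ is ramified modulo $2$ at a semistable prime, and $\tau\geq1$.
\end{example}

\end{document}
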